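\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Global quasi-periodic solutions to the negative-order KdV hierarchy beyond the finite-gap class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The Cauchy problem for the negative-order KdV (nKdV) hierarchy is solved for smooth quasi-periodic data of any size and any spectral type. The nKdV equation has a smooth local solution if and only if the backward Lenard recursion can be continued indefinitely from the data. In that case all nKdV flows have unique global solutions with the same spatial frequencies. They are given by a linear $\bar\pa$-problem at zero energy, whose solvability follows from the positivity of the Weyl matrix. In particular, the equation $(\rho_{xx}/\rho)_t=4\rho\rho_x$ is globally solvable for all smooth positive data on a torus exactly when the frequency vector is Diophantine. Finally, for reflectionless data with homogeneous spectrum of finite gap length, which include the small analytic Diophantine data, the flows are linearized by the Abel map and are almost periodic in time. The known theta function solutions are the case of finitely many gaps.
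\end{abstract}

\section{Introduction}

We study the negative-order KdV (nKdV) equation
\begin{equation}\label{nkdv}
u_t+2v_x=0,\qquad v_{xxx}+4uv_x+2u_xv=0,
\end{equation}
which Verosky \cite{Ver} found by running the KdV recursion operator backwards. With $v=\rho^2$ and $u=-\rho_{xx}/\rho$ it becomes
\begin{equation}\label{rho}
\left(\frac{\rho_{xx}}{\rho}\right)_t=4\rho\rho_x .
\end{equation}
It is the first member of an infinite hierarchy \cite{Lou,Adl}. A Miura map relates it to the sinh-Gordon equation, and a reciprocal transformation relates it to the Camassa--Holm equation \cite{Ver,Fuc}.

Soliton and kink solutions are described in \cite{QF}. Chen \cite{Chen} reduced the whole hierarchy to backward Neumann systems and obtained quasi-periodic solutions in terms of Riemann theta functions. For these solutions the operator $L=-\pa_x^2-u$ has finitely many spectral gaps, so each genus gives a finite-dimensional family. Periodic problems have been treated by the inverse spectral method; see for instance \cite{UH}. When $0$ lies below the spectrum and $v$ is the diagonal Green function, (\ref{nkdv}) is essentially the $H_\kappa$ flow of Killip and Vi\c{s}an \cite{KV}.

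Much more is known for the positive flows. Small analytic quasi-periodic data give global KdV solutions \cite{DG2} that are almost periodic in time \cite{BDGL}; see \cite{EVY} for the hierarchy. Large non-decaying data are covered by Kotani's Toeplitz operator method \cite{Kot,KKZ} and by Wang's theorem \cite{Wang}. These flows are generated at infinite energy, and the results do not apply to (\ref{rho}). There the Lax pair has its pole at $\la=0$, which is a point of the spectrum. Gaps may accumulate at that point, and the vector field contains $\pa_x^{-1}$, which produces small divisors. We know of no earlier existence theorem for (\ref{rho}), even local in time, that covers smooth data with two or more frequencies outside special spectral classes.

Our purpose is to remove the finite-gap assumption of \cite{Chen}. There are three results. The first determines all smooth spatially quasi-periodic solutions. Equation (\ref{nkdv}) is locally solvable exactly when the data begin an infinite backward Lenard chain, and then the whole hierarchy has a unique global solution, given by formula (\ref{formula}) (Theorems \ref{exist}--\ref{nec}). No smallness, arithmetic or further spectral assumption is needed. The second result makes the criterion explicit. Every smooth positive $\rho$ on the torus generates a global solution if and only if the frequency vector is Diophantine (Theorem \ref{dioph}). The third extends the Abel--Jacobi linearization of \cite{Chen} to infinite genus (Theorem \ref{ap}). It gives almost periodicity in time for all small analytic Diophantine data. For general large data we make no claim about recurrence in time.

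The construction is a dressing in the sense of Zakharov and Shabat \cite{ZS}, written as a $\bar\pa$-problem \cite{ZM}. Vanishing lemmas based on positivity go back to Zhou \cite{Zhou} and others. The use of Weyl functions, and of their asymptotics outside thin neighbourhoods of the spectrum, is due for positive flows to Rybkin \cite{Ryb} and Kotani \cite{Kot}. What is new here is the analysis at a finite point of the spectrum. The Lenard chain alone determines the behaviour of the Weyl matrix there, and this is enough for a vanishing lemma.

Section \ref{s2} introduces Lenard chains. Section \ref{s3} builds the $\bar\pa$-problem, and Section \ref{s4} solves it. Existence, uniqueness and the necessity of the chain are proved in Section \ref{s5}. Section \ref{s6} treats the small divisors and Section \ref{s7} the behaviour in time. Appendix A records a consequence for the sinh-Gordon equation.

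\section{The nKdV hierarchy and its Lenard chains}\label{s2}

Fix $\omega\in\R^d$ with rationally independent components, and let $\T^d=\R^d/2\pi\mathbb{Z}^d$. We identify a quasi-periodic function $f(\theta+\omega x)$ with the function $f$ on $\T^d$. The $x$-derivative then becomes $\pa=\omega\cdot\nabla_\theta$. Smooth means $C^\infty$ on the torus, and $\langle f\rangle$ is the mean of $f$. Since every orbit is dense, $\pa f=0$ only for constant $f$.

The Lenard operators are $K=-\frac12\pa^3-(\pa u+u\pa)$ and $J=2\pa$. A \emph{chain} is a sequence $(u,v_0,v_1,\dots)$ of smooth real functions such that
\begin{equation}\label{chain}
v_0\not\equiv0,\qquad Kv_0=0,\qquad Kv_{j+1}=Jv_j,\quad j\ge0 .
\end{equation}
The nKdV hierarchy is
\begin{equation}\label{hier}
u_{t_k}=-Jv_k,\qquad k\ge0 ,
\end{equation}
and $k=0$ gives (\ref{nkdv}). In the notation of \cite{Chen}, our $v_k$ is $-g_{-k-3}$ and our $t_k$ is $t_{-k-2}$.

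Put
\[
U_0=\begin{pmatrix}0&1\\-u&0\end{pmatrix},\quad
E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad U=U_0-\la E,
\]
\[
\mathcal S[f]=\begin{pmatrix}-\frac12f_x&f\\-\frac12f_{xx}-(\la+u)f&\frac12f_x\end{pmatrix}.
\]
A direct calculation gives
\begin{equation}\label{basic}
\pa\mathcal S[f]-[U,\mathcal S[f]]=\big((K-\la J)f\big)E,
\end{equation}
and every traceless solution of $\pa X=[U,X]$ equals $\mathcal S[X_{12}]$. A chain is therefore the same thing as a real traceless formal power series
\[
S=\sum_{j\ge0}S_j\la^j=\mathcal S\Big[\sum_{j\ge0} v_j\la^j\Big],\qquad \pa S=[U,S],\qquad S_0\not\equiv0 .
\]
Since $S_0$ solves a linear equation along dense orbits, it vanishes nowhere. The series $F=\det S=\sum F_j\la^j$ has constant coefficients, and
\begin{equation}\label{F0}
F_0=\tfrac12v_0v_{0,xx}-\tfrac14v_{0,x}^2+uv_0^2 .
\end{equation}
Define
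\[
P_N=\mathcal S\Big[\sum_{j<N}v_j\la^j\Big],\qquad
B_k=-\la^{-k-1}P_{k+1}=-(\la^{-k-1}S)_{<0}+v_kE,
\]
where $(\cdot)_{<0}$ denotes the principal part. By (\ref{basic}),
\begin{equation}\label{PN}
\pa P_N-[U,P_N]=-\la^N(Jv_{N-1})E .
\end{equation}
Hence (\ref{hier}) is equivalent to the zero-curvature equation
\begin{equation}\label{zc}
U_{t_k}-\pa B_k+[U,B_k]=0 .
\end{equation}

A \emph{solution of the hierarchy} in the times $t=(t_0,\dots,t_{n-1})$ is a family of chains, smooth in $(\theta,t)$, that satisfies (\ref{hier}) for $k<n$ and whose series $F$ does not depend on $t$. The last condition fixes the constants of integration in (\ref{chain}).

We shall use two elementary facts. First, $X^T\Omega=-\Omega X$ for traceless $X$. Thus, if $\Psi_x=U\Psi$, then
\begin{equation}\label{quad}
(\Psi^T\Omega X\Psi)_x=\Psi^T\Omega\,(\pa X-[U,X])\,\Psi,\qquad \Psi^T\Omega E\Psi=\Psi_1^2 .
\end{equation}
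Second, if $F_0=0$, then the symmetric matrix $S_0\Omega^{-1}$ has rank one everywhere. Consequently
\begin{equation}\label{nil}
S_0=\pm\psi\psi^T\Omega,\qquad \psi=(\rho,\rho_x)^T\ne0,\qquad \pa\psi=U_0\psi,\qquad v_0=\pm\rho^2 .
\end{equation}
The sign is constant, and $\psi$ is locally smooth and unique up to sign.

\begin{lemma}\label{tri}
For every chain, either $F_0\neq0$ or $F_1\ne0$.
\end{lemma}

\proof Suppose that $F_0=0$ and that $F_1=-\tr S_0S_1=\mp\psi^T\Omega S_1\psi$ also vanishes. Then $S_1\psi=\kappa\psi$ with $\kappa$ smooth on $\T^d$. From $\pa S_1=[U_0,S_1]-[E,S_0]$ we get
\[
(\pa-U_0)S_1\psi=S_0E\psi=v_0\psi .
\]
So $\pa\kappa=v_0$, which contradicts $\langle v_0\rangle=\pm\langle\rho^2\rangle\neq0$. \qed

Multiplying $S$ by a scalar series $1+O(\la)$ amounts to a unitriangular linear change of the times. By Lemma \ref{tri} we may therefore assume that the chain is \emph{reduced}, meaning that
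\[
F=F_0\neq0\qquad\text{or}\qquad F=F_1\la\neq0 .
\]
We do so from now on. The set $\Sigma=\{\la\in\R:F(\la)\ge0\}$ is then empty, a half-line with endpoint $0$, or the whole line. Put $\delta(\la)=\dist(\la,\Sigma)$, with $\delta=1$ if $\Sigma$ is empty.

\section{Reduction to a $\bar\pa$-problem}\label{s3}

We recall some Weyl theory \cite[Chapter 9]{Tes}. The spectrum $\sigma$ of $L_\theta=-d^2/dx^2-u(\theta+\omega x)$ does not depend on $\theta$. For $\la\notin\sigma$, let $\Psi_\pm=(\psi_\pm,\psi_\pm')^T$ be the solutions of $\Psi_x=U\Psi$ that decay at $\pm\infty$, normalized by $\Psi_+^T\Omega\Psi_-=1$. At $x=0$ define
\[
m_\pm=\frac{\psi_\pm'}{\psi_\pm},\qquad G=\psi_+\psi_-,\qquad
M=\tfrac12(\Psi_-\Psi_+^T+\Psi_+\Psi_-^T),\qquad R=2M\Omega=2\mathcal S[G].
\]
Then $\pa R=[U,R]$ and $R=\Pi_--\Pi_+$, where $\Pi_\pm=\mp\Psi_\pm\Psi_\mp^T\Omega$ are the complementary projections onto $\Psi_\pm$. The functions $\pm m_\pm$ are Herglotz. The Weyl matrix has the representation
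\begin{equation}\label{herg}
M(\la)=M_*+\int_\R\frac{1+s\la}{s-\la}\,\frac{d\nu(s)}{1+s^2},
\end{equation}
where $d\nu\ge0$ is a real symmetric matrix measure with $\int(1+s^2)^{-1}\tr d\nu<\infty$.

\begin{lemma}\label{gap}
There is $r\in(0,1)$ such that $\sigma\cap(-2r,2r)\subset\Sigma$.
\end{lemma}

\proof Let $\la$ be real and small, with $F(\la)<0$. Put $P=P_3$ and $X=[P,\pa_\la P]$. By (\ref{PN}), its $\la$-derivative, and $P^2=-(\det P)I$,
\[
\pa X-[U,X]=-[P,[E,P]]+O(\la^2)=-2PEP-2FE+O(\la^2).
\]
Take a real $\varphi\in C_c^\infty(\R)$, and set $\Psi=(\varphi,\varphi')^T$ and $f=(L_\theta-\la)\varphi$. As in (\ref{quad}),
\[
(\Psi^T\Omega X\Psi)_x=2(P\Psi)_1^2-2F\varphi^2+O(\la^2|\Psi|^2+|f||\Psi|).
\]
Integrate over $\R$ and use $\|\Psi\|_2\le C(\|\varphi\|_2+\|f\|_2)$. Since $-F\ge c|\la|$, the term containing $\la^2\|\varphi\|_2^2$ is absorbed. We obtain $\|\varphi\|_2\le C_\la\|f\|_2$, and so $\la\notin\sigma$. \qed

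For $m\ge2$ let $D_m=\{0<|\la|<r:\ \delta(\la)\ge|\la|^m\}$. On this set $\dist(\la,\sigma)\ge|\la|^m$.

\begin{lemma}\label{asym}
There is a holomorphic branch $w$ of $\sqrt{-F}$ on $\C\setminus\Sigma$, with $w(\bar\la)=\overline{w(\la)}$, such that
\begin{equation}\label{wR}
wR\sim\sum_{j\ge0}S_j\la^j\qquad\text{as }\la\to0\text{ in }D_m,\quad\text{for every }m .
\end{equation}
The expansion is uniform in $\theta$ and may be differentiated in $\theta$ and $\la$. For a smooth family of chains with the same $F$, it is locally uniform in the parameter and $w$ is locally independent of the parameter.
\end{lemma}

\proof Let $e=-\la^NJv_{N-1}$, evaluated at $\theta+\omega y$. Put $\Gamma(y)=\Psi_-(0)\psi_+(y)$ for $y>0$ and $\Gamma(y)=\Psi_+(0)\psi_-(y)$ for $y<0$. By (\ref{PN}) and (\ref{quad}), $(\Psi_\pm^T\Omega P_N\Psi_\pm)'=e\psi_\pm^2$. Integration gives
\[
\Pi_-P_N\Pi_+=\int_0^\infty e\,\Gamma\Gamma^T\Omega\,dy,\qquad
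\Pi_+P_N\Pi_-=-\int_{-\infty}^0 e\,\Gamma\Gamma^T\Omega\,dy .
\]
The components of $\Gamma$ are the kernels of the functionals that send $f$ to the value and the derivative of $(L_\theta-\la)^{-1}f$ at $0$. Hence $\|\Gamma\|_2\le C/\dist(\la,\sigma)$. On $D_m$ it follows that
\[
P_N=cR+P_\perp,\qquad P_\perp=O(|\la|^{N-2m}),\qquad c=\tfrac12\tr P_NR,
\]
where $P_\perp$ anticommutes with $R$. Taking determinants gives $c^2=-F+O(|\la|^N)$ for $N\ge4m$. Since $|F|\ge c_0|\la|$, we get $c=\pm\sqrt{-F}+O(|\la|^{N-1})$.

The sign is locally constant in $\theta$, in $\la$, and in any further parameter. Near $0$ the set $D_m$ is connected or consists of two conjugate components, and $R(\bar\la)=\overline{R(\la)}$. This determines the branch $w$. It does not depend on $N$ or $m$, because it is characterized by $wR\to S_0\ne0$ along the imaginary axis.

Next, $G=\langle\delta_0,(L_\theta-\la)^{-1}\delta_0\rangle$, and the resolvent maps $H^{-1}$ to $H^1$ with norm at most $C/\dist(\la,\sigma)$. The resolvent identity and $R=2\mathcal S[G]$ therefore give
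\begin{equation}\label{poly}
\|\nabla_\theta^jR\|\le C_j\dist(\la,\sigma)^{-j-3}.
\end{equation}
In particular $wR-P_N=O(|\la|^{N-1-3m})$. As $N$ is arbitrary, this proves (\ref{wR}).

The $\theta$-derivatives follow from (\ref{poly}) and the interpolation inequality $\|h\|_{C^j}\le C\|h\|_{C^0}^{1/2}\|h\|_{C^{2j}}^{1/2}$. The $\la$-derivatives follow from Cauchy's estimates in $D_{m+1}$. Each constant here and in Lemma \ref{gap} depends only on $F$ and on finitely many norms of the chain. \qed

Since $R$ depends only on $u$, Lemma \ref{asym} shows that a reduced chain is determined by its first two terms $(u,v_0)$.

We now fix $n\ge1$ and set
\[
p=\sum_{k<n}t_k\la^{-k-1},\qquad m=2n+2,\qquad
Z=\{0<|\la|<r:\ \delta(\la)\le2|\la|^m\}.
\]
After decreasing $r$, every $\la\in Z$ satisfies $\operatorname{Re}\la\in\Sigma$ and $\delta(\la)=|\im\la|$. Thus $Z$ is empty or consists of one or two thin horns around the real axis. A smooth function is called \emph{flat} if it and all its derivatives vanish to infinite order at $\la=0$.

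By Borel's lemma there is a smooth traceless matrix $S^\flat(\theta,\la)$, with $S^\flat(\theta,\bar\la)=\overline{S^\flat(\theta,\la)}$, whose Taylor series at $\la=0$ is $S$. Let $\chi$ be smooth and real, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
\[
\tilde S=S^\flat+\chi\big(\delta(\la)/|\la|^m\big)\,(wR-S^\flat).
\]
By Lemma \ref{asym}, $\tilde S$ is smooth for $|\la|<r$ and has Taylor series $S$. Off $Z$ it equals $wR$. Hence $\bar\pa\tilde S$ and $\pa\tilde S-[U,\tilde S]$ are flat and vanish off $Z$. Here $\bar\pa=\pa/\pa\bar\la$.

Choose a real radial function $\eta\in C_c^\infty(\{|\la|<r\})$ that equals $1$ near $0$, and define
\begin{equation}\label{W}
\Phi=\exp(\eta p\tilde S),\qquad W=\Phi^{-1}\bar\pa\Phi .
\end{equation}
We have $\Phi=I$ for $|\la|\ge r$.

\begin{lemma}\label{flat}
On $Z$ we have $\|\Phi^{\pm1}\|\le C|\la|^{-n}$, locally uniformly in $t$. The matrices $W$ and $\Phi^{-1}(\pa\Phi-[U,\Phi])$ extend to smooth flat functions of $(\theta,t,\la)$. Moreover $W$ is traceless and has compact support in $\la$.
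\end{lemma}

\proof Near $0$ let $A=p\tilde S$. Its eigenvalues are $\pm p\sqrt{-F+O(|\la|^\infty)}$. The function $p\sqrt{-F}$ is purely imaginary on $\Sigma$, and its derivative is $O(|\la|^{-n-1})$. So the eigenvalues of $A$ have bounded real parts on $Z$. For a traceless matrix with eigenvalues $\pm z$ we have $e^{A}=\cosh z+A\,z^{-1}\sinh z$. Therefore
\[
\|e^{sA}\|\le C(1+\|A\|)\le C|\la|^{-n}\qquad\text{on }Z,\quad |s|\le1 .
\]
For any derivation $\mathfrak d$, Duhamel's formula reads
\[
e^{-A}\,\mathfrak d e^{A}=\int_0^1e^{-sA}(\mathfrak dA)e^{sA}\,ds .
\]
It shows that all derivatives of $e^{sA}$ grow at most like powers of $1/|\la|$ on $Z$. Now apply it with $\mathfrak d=\bar\pa$ and with $\mathfrak d=\pa-[U,\cdot\,]$. In both cases $\mathfrak dA$ is flat and vanishes off $Z$, which proves the flatness. Finally, $\tr W=0$ because $\det\Phi=1$. \qed

The $\bar\pa$-problem is $\bar\pa Y=YW$ with $Y(\infty)=I$. Equivalently,
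\begin{equation}\label{dbar}
Y=I+\mathcal C(YW),\qquad \mathcal Cf(\la)=\frac1\pi\int_\C\frac{f(z)}{\la-z}\,dA(z).
\end{equation}

\section{The solvability of the $\bar\pa$-problem}\label{s4}

Global existence rests on the following vanishing lemma.

\begin{proposition}\label{van}
Fix $\theta$ and $t\in\R^n$. A continuous row vector $y$ satisfying $y=\mathcal C(yW)$ is zero.
\end{proposition}

\proof The vector $\overline{y(\bar\la)}$ is also a solution, so we may assume $y(\bar\la)=\overline{y(\la)}$. By (\ref{W}), the vector $f=y\Phi^{-1}$ is holomorphic on $\C\setminus\{0\}$. It is real on the real axis and is $O(1/\la)$ at infinity. We estimate the scalar function $h=fMf^T$ in three regions.

Near $0$ and off $Z$, the matrix $\Phi$ commutes with $R$ and has determinant $1$. Hence $\Phi^{-1}M(\Phi^{-1})^T=M$, and the exponential growth cancels. By Lemma \ref{asym},
\begin{equation}\label{h1}
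h=yMy^T=O(|\la|^{-1/2}).
\end{equation}
On $Z$, Lemma \ref{flat} and (\ref{herg}) give
\begin{equation}\label{h2}
|\im\la|\,|h|\le C|\la|^{-2n}.
\end{equation}
At infinity, dominated convergence in (\ref{herg}) gives $|\im\la|\,\|M\|=o(|\la|^2)$. Therefore
\begin{equation}\label{h3}
|\im\la|\,|h|=o(1).
\end{equation}

Let $\zeta_0$ be smooth and radial, with $0\le\zeta_0\le1$, equal to $0$ for $|\la|\le1$ and to $1$ for $|\la|\ge2$. Put $\zeta=\zeta_0+i(\im\la)\,\pa\zeta_0/\pa(\operatorname{Re}\la)$. Then $|\bar\pa\zeta|\le C|\im\la|$. For $2\varepsilon<\Lambda$ let $g(\la)=\zeta(\la/\varepsilon)-\zeta(\la/\Lambda)$. The Cauchy--Pompeiu formula, applied to the functions $gf_if_j$, together with (\ref{herg}) and Fubini's theorem yields
\begin{equation}\label{HS}
\int_\R g\,f\,d\nu\,f^T=\frac1\pi\int_\C h\,\bar\pa g\,dA .
\end{equation}
The integrand on the right is supported in two annuli.
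\begin{itemize}
\item The part of the small annulus off $Z$ contributes $O(\varepsilon^{1/2})$, by (\ref{h1}) and $|\bar\pa g|\le C/\varepsilon$.
\item The part in $Z$ has area $O(\varepsilon^{m+1})$, and there $|\bar\pa g|\le C\varepsilon^{-2}|\im\la|$. By (\ref{h2}) it contributes $O(\varepsilon^{m-2n-1})=O(\varepsilon)$.
\item The large annulus contributes $o(1)$, by (\ref{h3}) and $|\bar\pa g|\le C\Lambda^{-2}|\im\la|$.
\end{itemize}
On the real axis $g\ge0$, and $g\to1$ off the origin as $\varepsilon\to0$ and $\Lambda\to\infty$. Since $d\nu\ge0$, Fatou's lemma gives $f\,d\nu=0$ on $\R\setminus\{0\}$.

Let $\mathcal I$ be a compact interval not containing $0$. Up to a function holomorphic across the interior of $\mathcal I$, the vector $f(\la)M(\la)$ equals
\[
\int_{\mathcal I}\frac{f(\la)-f(s)}{s-\la}\,d\nu(s),
\]
and this is holomorphic there too. So $fM$, and with it $f\Pi_\mp=\frac12f(I\pm R)$, extends holomorphically to $\C\setminus\{0\}$ and is real on the real axis.

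We have $f\Pi_\mp\,(1,m_\pm)^T=0$. If $f\Pi_\mp\not\equiv0$, it follows that $m_\pm$ is meromorphic on $\C\setminus\{0\}$ and real on the real axis. The corresponding half-line Dirichlet operator then has no essential spectrum outside $0$. This is impossible, because its potential is bounded, so that every $\la\ge0$ lies within $\|u\|_\infty$ of its essential spectrum. Hence $f=f\Pi_++f\Pi_-=0$. \qed

\begin{corollary}\label{Y}
Equation (\ref{dbar}) has a unique solution $Y$, which is smooth on $\T^d\times\R^n\times\C$. It satisfies $\det Y=1$, and its Taylor series at $\la=0$ is a power series in $\la$ with real coefficients.
\end{corollary}

\proof For every $j$, the operator $y\mapsto\mathcal C(yW)$ is compact on the space $C^j$ of a closed disc of radius larger than $r$. It depends smoothly on $(\theta,t)$. Proposition \ref{van} and the Fredholm alternative give existence, uniqueness and smoothness. Since $\tr W=0$, the function $\det Y$ is entire, and it tends to $1$. The Taylor series contains no $\bar\la$ because $\bar\pa Y=YW$ is flat. Its coefficients are real because uniqueness gives $Y(\bar\la)=\overline{Y(\la)}$. \qed

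\section{From the $\bar\pa$-problem to the nKdV hierarchy}\label{s5}

In this section the initial chain and its matrices carry the superscript $0$. The matrices $\Phi$, $W$ and $Y$ are built from the initial chain.

\begin{theorem}\label{exist}
For every chain $(u^0,v_0^0,v_1^0,\dots)$ and every $n\geq1$, the hierarchy has a smooth solution on $\T^d\times\R^n$ with this initial value. For a reduced chain it is given by
\begin{equation}\label{formula}
u=u^0+2\pa b,\qquad v_k=-\frac{\pa b}{\pa t_k}\quad(k<n),\qquad
b=\frac1\pi\int_\C(YW)_{12}\,dA .
\end{equation}
The spectrum $\sigma$ does not depend on $t$.
\end{theorem}

\proof The matrix $T=Y\Phi^{-1}$ is holomorphic on $\C\setminus\{0\}$. At infinity $T=I+T_1/\la+\cdots$, where $T_1$ is real and traceless. Its first row is $(a,b)$, with $b$ as in (\ref{formula}). By Lemma \ref{flat}, near $\la=0$,
\begin{equation}\label{gauge}
\tilde U:=(\pa T)T^{-1}+TU^0T^{-1}=(\pa Y)Y^{-1}+YU^0Y^{-1}+\text{flat terms}.
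\end{equation}
So the singularity of $\tilde U$ at $0$ is removable. Liouville's theorem gives
\[
\tilde U=U^0-[T_1,E]=\begin{pmatrix}-b&1\\-\la-u^0+2a&b\end{pmatrix}.
\]
The $(1,2)$ entry of $\tilde UT=\pa T+TU^0$ at order $\la^{-1}$ reads $\pa b=-2a-b^2$. Put $\hat T=(I-bE)T$ and $\hat Y=(I-bE)Y$. A short calculation then gives
\begin{equation}\label{conj}
\pa\hat T=U\hat T-\hat TU^0,
\end{equation}
where $U$ is the matrix of the potential $u=u^0-2a-b^2+\pa b=u^0+2\pa b$.

By (\ref{gauge}), the Taylor series of $\hat Y$ at $0$ also satisfies (\ref{conj}). Therefore the formal series $S=\hat YS^0\hat Y^{-1}$ satisfies $\pa S=[U,S]$ and $\det S=F$. It defines a chain $(u,v_0,v_1,\dots)$.

Near $\la=0$ we have
\[
B:=\hat T_{t_k}\hat T^{-1}=\hat Y_{t_k}\hat Y^{-1}-\la^{-k-1}\hat Y\tilde S^0\hat Y^{-1},
\]
while $B(\infty)=-b_{t_k}E$. Hence
\[
B=-(\la^{-k-1}S)_{<0}-b_{t_k}E=B_k-(v_k+b_{t_k})E .
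\]
Differentiating (\ref{conj}) in $t_k$ gives $U_{t_k}-\pa B+[U,B]=0$. By (\ref{PN}) and $[U,E]=\operatorname{diag}(1,-1)$, the $(1,1)$ entry of this equation is $v_k+b_{t_k}=0$. This proves (\ref{formula}) and (\ref{hier}). At $t=0$ we have $\Phi=Y=I$, so the initial condition holds.

Finally, the systems $\Psi_x=U^0\Psi$ and $\Psi_x=U\Psi$ are conjugate by a bounded unimodular matrix. This matrix is $\hat T$ for $\la\ne0$ and $\hat Y$ for $\la=0$. The resolvent set is the set of $\la$ with an exponential dichotomy \cite{Joh}, so it is preserved. \qed

\begin{theorem}\label{uniq}
Two solutions of the hierarchy on $\T^d\times\mathcal O$, where $\mathcal O\subset\R^n$ is a convex neighbourhood of $0$, coincide if they coincide at $t=0$.
\end{theorem}

\proof Fix $t\in\mathcal O$, and consider a solution along the segment $st$, $0\le s\le1$. Put $B=\sum t_kB_k$ and solve $T_s=BT$ with $T|_{s=0}=I$. The matrix $T$ is unimodular and holomorphic for $\la\neq0$. It is bounded by $\exp(C|\la|^{-n})$ near $0$, and $T(\infty)\in I+\R E$.

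By (\ref{zc}), the matrix $\pa T-UT+TU^0$ solves the same linear equation in $s$ as $T$. It vanishes at $s=0$, and so it vanishes identically. Thus $T$ maps Weyl solutions to Weyl solutions, which means that $RT=TR^0$. It follows that $Y=T\exp(s\,pwR^0)$ satisfies
\[
Y_s=(B+pwR)Y .
\]
By Lemma \ref{asym} and $B=-pS+O(1)$, the coefficient is bounded on $D_2$ near $0$. Hence $Y$ and $Y^{-1}$ are bounded there.

Let $T'$, $Y'$, $U'$ belong to a second solution. Then $H=T'T^{-1}=Y'Y^{-1}$ is bounded on $D_2$ near $0$. The Phragm\'en--Lindel\"of principle in the sectors $|\arg(\pm\la)|<\pi/(4n)$ shows that $H$ is bounded in a punctured disc. So $H=I+\beta E$ is independent of $\la$. The $(1,1)$ entry of $\pa H=U'H-HU$ gives $\beta=0$, and then $U'=U$. The remaining terms of the two chains agree by (\ref{wR}). \qed

In particular, the solutions for different $n$ are consistent and do not depend on the cutoffs, and the flows commute. We next show that there are no other solutions, even of the single equation (\ref{nkdv}).

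\begin{theorem}\label{nec}
Let $\mathcal I\ni0$ be an open interval. Let $(u,v)$ be a smooth real solution of (\ref{nkdv}) on $\T^d\times\mathcal I$ with $v(\cdot,t)\not\equiv0$ for each $t$. Then $(u,v)|_{t=0}$ are the first two terms of a chain. If $(\hat u,\hat v_0,\dots)$ is the global $t_0$-flow of this chain, then
\begin{equation}\label{rep}
u(\cdot,t)=\hat u(\cdot,s(t)),\qquad v(\cdot,t)=s'(t)\,\hat v_0(\cdot,s(t))
\end{equation}
for a smooth function $s$ with $s(0)=0$, $s'(0)=1$ and $s'>0$.
\end{theorem}

\proof Let $S_0=\mathcal S[v]|_{\la=0}$, $F_0(t)=\det S_0$ and $B_0=-S_0/\la+vE$. The substitution (\ref{rep}) is a symmetry of (\ref{nkdv}), and it multiplies $F_0$ by $s'^2$.

After such a change of time, we shall construct a traceless series $S=S_0+O(\la)$ with $S_t=[B_0,S]$ and with $\det S$ independent of $(\theta,t)$. By (\ref{zc}), the series $\Delta=\pa S-[U,S]$ then satisfies
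\begin{equation}\label{Delta}
\Delta_t=[B_0,\Delta],\qquad \tr S\Delta=0 .
\end{equation}
If we show that $\Delta=0$, then $S$ is a solution of the hierarchy, and Theorems \ref{exist} and \ref{uniq} give (\ref{rep}).

\emph{Case 1: $F_0$ does not vanish.} We may make $F_0$ constant. With $\nabla X=X_t-[vE,X]$, the equation for $S$ reads $\nabla S_j=-[S_0,S_{j+1}]$. Suppose that $S_0,\dots,S_j$ satisfy the preceding equations and that $\det S=F_0+O(\la^{j+1})$. The coefficient of $\la^j$ in $\pa_t\tr S^2=0$ gives
\[
\tr(S_0\nabla S_j)=\sum_{i+l=j+1,\ i,l\ge1}\tr\big(S_i[S_0,S_l]\big)=0,
\]
because the summand is antisymmetric in $i$ and $l$. The map $[S_0,\cdot\,]$ is invertible on the trace-orthogonal complement of $S_0$ in $sl_2$. Hence $S_{j+1}$ is determined up to a multiple of $S_0$, and this multiple is fixed by $\det S=F_0+O(\la^{j+2})$. By (\ref{Delta}), the lowest coefficient of $\Delta$ commutes with $S_0$ and is orthogonal to it. Thus $\Delta=0$.

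Now suppose that a component of $\{F_0\ne0\}$ has an endpoint in $\mathcal I$. On that component a representation (\ref{rep}) holds, with $s'$ proportional to $|F_0|^{1/2}$. At the endpoint $s$ stays bounded and $s'\to0$. So $v$ vanishes identically there, which is excluded. Only the following case remains.

\emph{Case 2: $F_0\equiv0$.} By the symmetry $(t,v)\to(-t,-v)$ we may take the upper sign in (\ref{nil}). On vectors put $\nabla=\pa_t-vE$. From $u_t=-2v_x$ we compute $(\pa-U_0)\nabla\psi=v\psi$. Hence
\begin{equation}\label{gamma}
\gamma:=\psi^T\Omega\nabla\psi=\rho\rho_{xt}-\rho_x\rho_t-\rho^4
\end{equation}
depends only on $t$. If $\gamma(t)=0$, then $\nabla\psi=\kappa\psi$ with $\kappa$ smooth on $\T^d$ and $\pa\kappa=v$. This contradicts $\langle v\rangle>0$. The substitution (\ref{rep}) multiplies $\gamma$ by $s'^2$, so we may make $\gamma$ a nonzero constant. Then $\nabla^2\psi=\gamma q\psi$ with $q$ smooth.

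In the unimodular frame $(\psi,\nabla\psi/\gamma)$, the matrices $S_0$ and $B_0$ become
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad\text{and}\qquad
-\begin{pmatrix}0&q+\la^{-1}\\ \gamma&0\end{pmatrix}.
\]
The sign of $\psi$ does not affect this. For $X=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ in this frame, the equation $X_t=[B_0,X]$ reads
\begin{equation}\label{abc}
c_t=-2\gamma a,\qquad \gamma b=a_t+(q+\la^{-1})c,\qquad b_t=2(q+\la^{-1})a .
\end{equation}
Put $c=\gamma\la y$, and define $a$ and $b$ by the first two equations. The condition $\det X=-\gamma\la$ becomes
\[
(1+\la q)y^2-\frac{\la}{4\gamma}\big(2yy_{tt}-y_t^2\big)=1,
\]
which determines $y=1+O(\la)$ recursively. The third equation in (\ref{abc}) follows from
\[
0=(\det X)_t=c\,\big(2(q+\la^{-1})a-b_t\big).
\]
This gives $S$, with $F=-\gamma\la$.

The series $\Delta$ also satisfies (\ref{abc}). If its entry $c$ began with a nonzero term $\kappa\la^j$, then $\tr S\Delta$ would begin with $2\kappa\la^j$. So this entry vanishes, and $\Delta=0$ by (\ref{abc}). \qed

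The last argument applies at any time, and a reduced chain is determined by $(u,v_0)$. Hence $\gamma=-F_1$ is constant along every solution of the hierarchy with $F_0=0$ and $v_0\ge0$.

\section{The small divisor condition}\label{s6}

It remains to decide which data begin a chain. If $0\notin\sigma$, the Taylor coefficients of $G$ at $\la=0$ form a chain for every $\omega$. In general small divisors appear. We call $\omega$ \emph{Diophantine} if $|\omega\cdot l|\ge c|l|^{-\tau}$ for some $c,\tau>0$ and all nonzero $l\in\mathbb Z^d$. In that case $\pa$ is invertible on the smooth functions of mean zero.

\begin{proposition}\label{rec}
Let $\omega$ be Diophantine, let $v_0>0$ be smooth, and let $F_0\in\R$. Define $u$ by (\ref{F0}). If $F_0>0$, assume also that $\alpha=2\sqrt{F_0}\langle1/v_0\rangle$ satisfies
\begin{equation}\label{alpha}
|\alpha+\omega\cdot l|\ge c(1+|l|)^{-\tau},\qquad l\in\mathbb Z^d,
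\end{equation}
for some $c,\tau>0$. Then $(u,v_0)$ are the first two terms of a chain.
\end{proposition}

For a given $v_0$, condition (\ref{alpha}) holds for almost every $F_0>0$.

\medskip
\proof Differentiating (\ref{F0}) gives $Kv_0=0$. Suppose that $v_0,\dots,v_j$ have been found. Since $K$ and $J$ are skew-symmetric,
\[
\langle v_iJv_l\rangle=\langle v_{i-1}Jv_{l+1}\rangle,\qquad 1\le i\le j,\quad 0\le l<j .
\]
Hence $\langle v_jJv_0\rangle=\langle v_0Jv_j\rangle$, and by skew-symmetry both vanish.

Put $\mathcal D=v_0\pa$. By (\ref{F0}) we have $K(v_0y)=-\frac12v_0^{-1}\pa(\mathcal D^2+4F_0)y$. So $v_{j+1}=v_0y$ solves (\ref{chain}) provided that
\[
(\mathcal D^2+4F_0)y=z+c_1,\qquad z=-4\pa^{-1}(v_0\pa v_j),
\]
where $c_1$ is any constant.

Let $F_0=0$. Choose $c_1$ so that $\langle(z+c_1)/v_0\rangle=0$, and solve $\mathcal Dy_1=z+c_1$. Then choose the constant in $y_1$ so that $\langle y_1/v_0\rangle=0$, and solve $\mathcal Dy=y_1$.

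Let $F_0\ne0$. Put $\kappa=2\sqrt{-F_0}$ and $\phi=\pa^{-1}(1/v_0-\langle1/v_0\rangle)$. Then $\mathcal D^2+4F_0=(\mathcal D+\kappa)(\mathcal D-\kappa)$, and
\[
\mathcal D\pm\kappa=v_0e^{\mp\kappa\phi}\big(\pa\pm\kappa\langle1/v_0\rangle\big)e^{\pm\kappa\phi}.
\]
Both factors are invertible on smooth functions. This is clear for real $\kappa$, and it follows from (\ref{alpha}) for imaginary $\kappa$. The solution $y$ is unique, and hence real. \qed

\begin{theorem}\label{dioph}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The vector $\omega$ is Diophantine.
\item[(ii)] For every smooth $\rho^0>0$ on $\T^d$, equation (\ref{rho}) has a smooth positive solution with initial value $\rho^0$ on some time interval around $0$.
\item[(iii)] For every smooth $\rho^0>0$ and every $n$, the hierarchy has a smooth solution on $\T^d\times\R^n$ with $v_0=\rho^2$, $u=-\rho_{xx}/\rho$, $\rho>0$ and $\rho|_{t=0}=\rho^0$.
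\end{itemize}
\end{theorem}

\proof Assume (i). Proposition \ref{rec} with $v_0=(\rho^0)^2$ and $F_0=0$, followed by Theorem \ref{exist}, gives a global solution with $F_0=0$. By (\ref{nil}), $\rho_x\ne0$ at each zero of $\rho$, so zeros persist under small changes of $t$. The set of $t$ for which $v_0$ has a zero is thus open and closed, and it does not contain $0$. This proves (iii), and (iii) implies (ii).

Suppose that (i) fails. Choose $l_j\in\mathbb Z^d$ with $|l_j|$ strictly increasing and $|\omega\cdot l_j|\le|l_j|^{-j}$. The function
\[
f=\sum_j(\omega\cdot l_j)\cos(l_j\cdot\theta)
\]
is smooth and has mean zero. It is not of the form $\pa g$ with $g$ smooth, since the Fourier coefficients of $g$ would not decay. Define $\rho^0>0$ by $(\rho^0)^2-(\rho^0)^{-2}=f$. By (\ref{gamma}), any solution of (\ref{rho}) satisfies
\begin{equation}\label{logrho}
\pa(\log\rho)_t=\rho^2+\gamma(t)\rho^{-2}.
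\end{equation}
Averaging at $t=0$ gives $\gamma(0)=-1$. Then $f=\pa(\log\rho)_t|_{t=0}$, a contradiction. So (ii) fails. \qed

\section{The linearization of nKdV flows in infinite genus}\label{s7}

Write $\sigma=[\la_*,\infty)\setminus\bigcup_{j\in\mathcal N}(\la_j^-,\la_j^+)$, where $\mathcal N$ is at most countable. In this section we assume the following.
\begin{itemize}
\item[(H)] The total gap length is finite. The set $\sigma$ is homogeneous, that is, $|\sigma\cap(\la-h,\la+h)|\ge ch$ for all $\la\in\sigma$ and $0<h\le1$. The initial operator $L_\theta$ is reflectionless, that is, $m_-(\la+i0)=\overline{m_+(\la+i0)}$ for almost every $\la\in\sigma$.
\end{itemize}
The gaps may accumulate at $0$.

In each open gap, $m_+$ and $m_-$ together have at most one pole $\mu_j$. Put $\epsilon_j=\pm1$ if it is a pole of $m_\pm$. If there is no pole, let $\mu_j$ be the endpoint of the gap at which $|G|$ has its infimum, and put $\epsilon_j=1$. Let $\xi_k$ be the harmonic measure of $\sigma\cap[\la_k^+,\infty)$ in $\C\setminus\sigma$. The Abel map is
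\[
\mathcal A_k=\pi\sum_{j\in\mathcal N}\epsilon_j\big(\xi_k(\mu_j)-\xi_k(\la_j^-)\big)\ \bmod 2\pi,\qquad k\in\mathcal N .
\]

We use the following results of Sodin and Yuditskii; see also \cite{BDGL} and \cite[Theorem 4.1]{VY}. The domain $\C\setminus\sigma$ is a regular Widom domain. Its harmonic measure is absolutely continuous, and any set with at most one point in each gap satisfies the Blaschke condition. Call a meromorphic function on this domain \emph{tame} if its lift to the unit disc is an outer function times a quotient of Blaschke products.
\begin{itemize}
\item[(S1)] \cite{SY1} The map $\mathcal A$ is a homeomorphism from the reflectionless potentials with spectrum $\sigma$, under locally uniform convergence, onto $\T^{\mathcal N}$. It carries translation in $x$ to a linear flow.
\item[(S2)] \cite[Theorem D]{SY2} A Herglotz function that is meromorphic in $\C\setminus\sigma$, and whose poles satisfy the Blaschke condition, is tame.
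\end{itemize}

\begin{theorem}\label{ap}
Suppose that the initial chain satisfies (H), and fix $\theta$. There are a continuous function $\mathcal U$ on $\T^{\mathcal N}$, a point $\kappa\in\T^{\mathcal N}$ and vectors $\beta,\beta_k\in\R^{\mathcal N}$ such that the solution of Theorem \ref{exist} is
\begin{equation}\label{lin}
u(\theta+\omega x,t)=\mathcal U\Big(\kappa+\beta x+\sum_{k<n}\beta_kt_k\Big).
\end{equation}
In particular, $u$ is bounded and almost periodic in $(x,t)$.
\end{theorem}

\proof By (\ref{conj}), the Weyl functions at times $0$ and $t$ are related by
\[
\hat T\,(1,m_\pm(0))^T=\varrho_\pm\,(1,m_\pm(t))^T,
\]
with scalar meromorphic functions $\varrho_\pm$. Since $\hat T$ is real on the real axis, the operator remains reflectionless, and $|\varrho_+/\varrho_-|=1$ almost everywhere on $\sigma$. Away from $\la=0$, the poles of $\varrho_\pm$ are those of $m_\pm(0)$ and its zeros are the poles of $m_\pm(t)$, with cancellation where these coincide. So $\varrho_+/\varrho_-$ has divisor $\mathfrak D(t)-\mathfrak D(0)$ there, where $\mathfrak D=\sum\epsilon_j\mu_j$ is summed over the poles in open gaps.

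Let $\varrho_\pm'$ be the same functions for the solution that starts from the chain at time $s\in\R^n$. By Theorem \ref{uniq}, they compare the times $s$ and $s+t$. By Lemma \ref{asym}, the branch $w$ is the same for both. Put
\[
Q=\frac{\varrho_+'\,\varrho_-}{\varrho_-'\,\varrho_+}.
\]
Near $0$ and off $Z$ we have $\hat T=\hat Ye^{-pwR^0}$. Hence
\[
\varrho_\pm=e^{\pm pw}\big(\hat Y(1,m_\pm(0))^T\big)_1,\qquad
\varrho_\pm^{-1}=e^{\mp pw}\big(\hat Y^{-1}(1,m_\pm(t))^T\big)_1 ,
\]
and the exponentials cancel in $Q$. If $0\notin\sigma$, then $Z$ is empty and $\hat Y$ is holomorphic near $0$. In every case $Q$ is meromorphic on $\C\setminus\sigma$, with divisor
\begin{equation}\label{div}
\mathfrak D(s+t)-\mathfrak D(s)-\mathfrak D(t)+\mathfrak D(0).
\end{equation}

On $Z$, and away from $0$, Lemma \ref{flat} gives $\|\hat T^{\pm1}\|\le C(1+|\la|^{-1})^n$. Consequently
\[
|Q|+|Q|^{-1}\le C\,(1+|\la|^{-1})^{4n}\prod(1+|m_\pm(t')|)
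\]
on the whole domain. The product is over both signs and over $t'=0,t,s,s+t$.

By (S2), the functions $1/\la$ and $m_\pm(t')$ are tame. If $f$ is tame, then $1+|f|$ is at most the modulus of an outer function divided by a Blaschke product. So $Q$ and $1/Q$ both belong to the Smirnov class after multiplication by Blaschke products. It follows that $Q$ is tame. Its boundary values have modulus $1$, so $Q$ is a constant times the Blaschke quotient with divisor (\ref{div}).

Consider a loop that crosses the real axis once below $\la_*$ and once in the $k$-th gap. Continuation along it, with a suitable orientation, multiplies the Blaschke factor with zero $\mu$ by $e^{2\pi i\xi_k(\mu)}$. The function $Q$ is single-valued, and $\xi_k$ takes integer values at gap edges. Therefore
\[
2\big(\mathcal A_k(s+t)-\mathcal A_k(s)-\mathcal A_k(t)+\mathcal A_k(0)\big)=0\ \bmod 2\pi .
\]
The expression in brackets is continuous in $(s,t)$ by (S1), and it vanishes at the origin. So it vanishes identically modulo $2\pi$. Thus $t\mapsto\mathcal A(t)-\mathcal A(0)$ is a continuous homomorphism, and hence is linear in each coordinate. Formula (\ref{lin}) now follows from (S1). \qed

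We conclude with two classes of data that satisfy (H).
\begin{itemize}
\item \emph{Small analytic data.} Let $\omega$ be Diophantine and $h>0$. There is $\varepsilon>0$ such that (H) holds whenever the Fourier coefficients of $u^0-\langle u^0\rangle$ are bounded by $\varepsilon e^{-h|l|}$. This follows from \cite{Eli,DG1,DGL}; see \cite[Section 6]{BDGL}. Hence, if $\log\rho^0$ is real analytic and sufficiently small on a fixed complex strip, the potential $u$ of Theorem \ref{dioph} is quasi-periodic in $x$ and almost periodic in all the times.

\item \emph{Finite-gap data.} For the real nonsingular solutions of \cite{Chen}, the functions $u$ and $v_k=\langle\Lambda^{-k-1}p,p\rangle$ (in the notation of that paper) are smooth on a Liouville torus, and $F$ is a conserved quantity. Restricted to the closure of an $x$-orbit, they form a solution in our sense. By Theorem \ref{uniq} they coincide with the solutions of Theorem \ref{exist}. The theta function formula of \cite{Chen} is therefore the case of (\ref{lin}) in which $\mathcal N$ is finite.
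\end{itemize}

\appendix
\section{Quasi-periodic solutions to the sinh-Gordon equation}

Consider the sinh-Gordon equation with data on a characteristic,
\begin{equation}\label{sg}
\phi_{xt}=4\sinh\phi,\qquad \phi|_{t=0}=\phi^0 .
\end{equation}
Averaging shows that $\langle\sinh\phi^0\rangle=0$ is necessary for a solution on the torus.

\begin{corollary}
Let $\omega$ be Diophantine. For every smooth real $\phi^0$ with $\langle\sinh\phi^0\rangle=0$, problem (\ref{sg}) has a unique solution in $C^\infty(\T^d\times\R)$. If $\omega$ is not Diophantine, some such $\phi^0$ has no smooth local solution.
\end{corollary}

\proof For $\rho=e^{\phi/2}$, equation (\ref{sg}) is (\ref{logrho}) with $\gamma=-1$. Along the solution of Theorem \ref{dioph}, $\gamma=-F_1$ is constant, and averaging (\ref{logrho}) at $t=0$ gives $\gamma=-1$. This proves existence.

Conversely, let $\phi$ solve (\ref{sg}) and put $z=\rho_x/\rho$. Then $z_t=\rho^2-\rho^{-2}$, so $(z_x+z^2)_t=4\rho\rho_x$, which is (\ref{rho}). Since $\gamma$ is constant, $s(t)=t$ in (\ref{rep}). This proves uniqueness. The last assertion follows from the example in the proof of Theorem \ref{dioph}. \qed

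\end{document}
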